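\documentclass[amsmath,amssymb,pre,onecolumn]{revtex4}
\begin{document}
\title{Renewal Aging, Modulation and Scaling: All the Diffusion Limits of One Waiting Time Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all stationary ergodic modulations of a Poisson rate that produce a given inverse power law of waiting times, with index $2<\mu<3$, and we determine all the scaling limits of the diffusion they generate. The scaling exponent takes every value in $1/2<\delta\le 1/(\mu-1)$ and no other. Below the upper endpoint, the limits are exactly the Brownian motions run on an independent self-similar clock with stationary increments. At the endpoint, they are exactly the sums of Laplace jumps over an invariant point process whose intensity does not exceed the renewal one. Every modulation eventually ages to the renewal limit. However, aging does not determine scaling: each admissible limit is produced by a modulation whose aged survival probability is within a factor $1\pm\epsilon$ of the renewal one, at all ages and all lags.
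\end{abstract}
\maketitle

\section{Introduction}

A record of events with inverse power law waiting times can arise in more than one way. Under \emph{renewal} the waiting times are independent. Under \emph{modulation}, which includes superstatistics \cite{beck}, they are exponential with a rate that varies along the record. Allegrini, Barbi, Grigolini and Paradisi \cite{abgp} compared these mechanisms through aging and diffusion. They found numerically that aging fades when each rate is kept for many drawings. They also showed that this prescription retains the L\'evy scaling $\delta=1/(\mu-1)$ of renewal, whereas a second prescription gives $\delta=1/2$. They concluded that scaling depends on how modulation is realized. This leaves two questions. Which scalings can modulation produce? And what does aging reveal about them?

Later work developed the first prescription \cite{sporadic,bianco} and turned the aging experiment into a statistical test \cite{vanni}. The experiment is still used to support renewal interpretations of measured scaling \cite{mahmoodi}. In probability theory, stable limits are known for weakly dependent heavy-tailed sequences with clustered extremes \cite{davis}. Closest to our problem, Jung, Owada and Samorodnitsky \cite{jos} obtained a particular family of stable limits, with exponents between $1/2$ and $1/(\mu-1)$, from infinitely divisible sequences with long memory. When the marginal law can be chosen freely, Aaronson and Weiss \cite{aw} realized every positive limit law for sums of positive ergodic sequences, and Kosloff and Voln\'y \cite{kv} realized symmetric stable L\'evy motions in every aperiodic ergodic system. We know of no earlier description of all the limits compatible with a fixed waiting time law.

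Here we answer both questions for $2<\mu<3$, assuming only that the rates are stationary and ergodic. We prove that no modulation removes aging (Result 1). We give a necessary and sufficient condition for a process to be a scaling limit (Result 2). Finally, we show that every such limit is compatible with renewal aging, to any prescribed relative accuracy (Result 3).

Section \ref{series} defines the observables. Sections \ref{ren} and \ref{mod} describe renewal and modulation. Aging is treated in Section \ref{aging} and diffusion in Section \ref{diff}. Section \ref{end} discusses the meaning and the limits of the results.

\section{Time series under study}\label{series}

We set $\alpha=\mu-1\in(1,2)$ and choose units in which the time $T$ and the speed $W$ of Ref. \cite{abgp} equal 1. The waiting times $\{\tau_i\}_{i\in\mathbb Z}$ form a stationary ergodic sequence, with density, survival probability and mean
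\begin{equation}\label{nutting}
\psi(\tau)=\frac{\alpha}{(1+\tau)^{\alpha+1}},\qquad \Psi(\tau)=\frac1{(1+\tau)^{\alpha}},\qquad m=\frac1{\alpha-1}.
\end{equation}
Events occur at $t_0=0$ and $t_n=\tau_1+\dots+\tau_n$. The aged survival probability is
\begin{equation}
\Psi_{t_a}(\tau)=P\{\text{no event in }(t_a,t_a+\tau]\}.
\end{equation}
By ergodicity, it is measured by placing a window of length $t_a$ after each event of one long record.

On $[t_{i-1},t_i)$ the velocity $\xi(t)$ equals an independent fair sign $\sigma_i$. We write $x(t)=\int_0^t\xi(t')dt'$ and $x_n=x(t_n)$. For independent waiting times this is a L\'evy walk \cite{zdk}. Coin tossing gives
\begin{equation}\label{corr}
\langle\xi(t_a)\xi(t_a+\tau)\rangle=\Psi_{t_a}(\tau).
\end{equation}
A process $X$, not identically zero, is a \emph{scaling limit with exponent} $\delta>0$ if
\begin{equation}\label{scaling}
c^{-\delta}x(ct)\longrightarrow X(t)\qquad(c\to\infty)
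\end{equation}
in finite-dimensional distributions. We also consider the weaker property $p(x,t)\simeq t^{-\delta}F(x/t^\delta)$. By this we mean that $t^{-\delta}x(t)$ converges to a law $F$ that is not concentrated at zero.

Below, $C$ denotes a constant that may change from line to line, and $o_P(1)$ a quantity that vanishes in probability.

\section{Renewal}\label{ren}

For independent waiting times, the event density $u$ is the locally bounded solution of $u=\psi+u*\psi$, and
\begin{equation}\label{renaging}
\Psi^{\rm ren}_{t_a}(\tau)=\Psi(t_a+\tau)+\int_0^{t_a}u(s)\Psi(t_a+\tau-s)\,ds .
\end{equation}
Brown \cite{brown} proved that a decreasing failure rate makes the renewal function concave. Here the failure rate is $\alpha/(1+\tau)$. Thus $u$ decreases from $u(0)=\alpha$ to $u(\infty)=1/m=\alpha-1$.

We shall need to know that $u$ is stable, uniformly in time, under small perturbations with arbitrary memory.

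\textbf{Lemma 1.} \emph{Let $0=S_0<S_1<\cdots$ be adapted to a filtration $\{\mathcal F_n\}$. Suppose that, given $\mathcal F_{n-1}$, the increment $S_n-S_{n-1}$ has a density $\psi_n$ and a survival probability $\Psi_n$ with}
\begin{equation}\label{envelope}
|\psi_n-\psi|\le e,\qquad|\Psi_n-\Psi|\le e,\qquad \sup e\le\eta,\qquad\int_0^\infty e(t)\,dt\le\eta,
\end{equation}
\emph{where $e$ is a nonrandom function and $\eta\le1/16$. Then the density $v$ of $\sum_{n\ge1}P(S_n\in dt\,|\,\mathcal F_0)$ satisfies $|v/u-1|\le16m\eta$ at all times.}

\emph{Proof.} Since $\psi_n\le3$, the density of $S_n$ is at most $3^nt^{n-1}/(n-1)!$. Hence $v$ is locally bounded. Conditioning on $\mathcal F_{n-1}$ gives $v=\psi+v*\psi+r$, where
\[
r(t)=\sum_{n\ge1}\big\langle(\psi_n-\psi)(t-S_{n-1})\,\mathbf 1\{S_{n-1}\le t\}\,\big|\,\mathcal F_0\big\rangle .
\]
The primitive $R(t)=\int_0^tr$ is the same sum with $\Psi-\Psi_n$ in place of $\psi_n-\psi$. If $M$ is the supremum of $v$ on $[0,t]$, then on this interval
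\[
|r|,\ |R|\le e+v*e\le\eta(1+M).
\]
Solving the renewal equation and integrating by parts, we obtain
\[
v(t)-u(t)=r(t)+(u*r)(t)=r(t)+\alpha R(t)+\int_0^tR(t-s)\,du(s).
\]
The total variation of $u$ is 1, so $|v-u|\le4\eta(1+M)$ on $[0,t]$. This gives $M\le2+(1+M)/4$, that is, $M\le3$. Therefore $|v-u|\le16\eta$, and $u\ge1/m$ completes the proof. $\square$

\section{Modulation theory}\label{mod}

We use the local mean time $\theta=1/\lambda$ in place of the Poisson rate $\lambda$. Beck's Gamma distribution of rates \cite{beck} becomes
\begin{equation}
\Pi(d\theta)=e^{-1/\theta}\nu(d\theta),\qquad \nu(d\theta)=\frac{\theta^{-\alpha-1}}{\Gamma(\alpha)}\,d\theta .
\end{equation}
By uniqueness of Laplace transforms, this is the only law with $\int e^{-\tau/\theta}\Pi(d\theta)=\Psi(\tau)$.

A \emph{modulation} is any stationary ergodic sequence $\{\theta_i\}$ with marginal $\Pi$. Its waiting times are $\tau_i=\theta_i\zeta_i$, where the $\zeta_i$ are independent unit exponentials, independent of $\{\theta_i\}$. Independent $\theta_i$ give renewal. Prescription N.~1 of Ref. \cite{abgp} repeats each independent value $N_d$ times, and we make it stationary by a uniform choice of phase.

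Prescription N.~2 keeps each rate for a long fixed time $T_d$. A rate $\lambda$ then supplies about $\lambda T_d$ waiting times. As $T_d\to\infty$, this weighting changes the index of the recorded waiting times from $\mu$ to $\mu+1$. That prescription therefore does not realize Eq. (\ref{nutting}), and its ordinary diffusion does not conflict with our results.

Our main tool for diffusion is an exact product formula. For real $n\ge1$, let $Y_n(s)=n^{-\delta}x_{\lfloor ns\rfloor}$, and let $\Xi_n$ be the configuration of points $(i/n,\theta_i/n^\delta)$, $i\in\mathbb Z$. Let $k(s)$ be a step function, constant on finitely many intervals $(s_{l-1},s_l]$ with $s_0=0$, and zero elsewhere. The variable $\sigma_i\zeta_i$ has the Laplace law, with characteristic function $(1+k^2)^{-1}$. Thus
\begin{equation}\label{product}
\Big\langle e^{i\int k\,dY_n}\Big\rangle=\langle G_k(\Xi_n)\rangle,\qquad G_k(\Xi)=\prod_{(s,y)\in\Xi}\frac1{1+k(s)^2y^2}.
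\end{equation}
These averages determine the finite-dimensional distributions. Removing a set $D$ of points changes the product by at most
\begin{equation}\label{remove}
\sum_{(s,y)\in D}\min\{1,k(s)^2y^2\}.
\end{equation}
Since $(1+z)^{-1}=\langle e^{-z\zeta_i}\rangle$, we also have
\begin{equation}\label{clock}
\langle G_k(\Xi_n)\rangle=\Big\langle e^{-\int k^2dV_n}\Big\rangle,
\end{equation}
where the random measure $V_n$ puts mass $n^{-2\delta}\theta_i^2\zeta_i$ at $i/n$.

\section{Aging effects}\label{aging}

\subsection{Every modulation ages}

The loss of aging found in Ref. \cite{abgp} concerns $N_d\to\infty$ at fixed $t_a$. For a fixed prescription it is always transient.

\textbf{Result 1.} \emph{For every modulation, $\Psi_{t_a}(\tau)\to(1+\tau)^{1-\alpha}$ as $t_a\to\infty$, uniformly in $\tau$.}

After averaging over $t_a$, this is the classical Palm--Khinchin relation \cite{dvj}. To remove the average we use the standard method of the environment seen from the particle \cite{kozlov}.

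\emph{Proof.} Given $\omega=\{\theta_i\}$, the index $I(t)$ of the current waiting time is a Markov chain. Let $\omega^{(n)}$ be $\omega$ shifted by $n$ places, and define the semigroup $P_th(\omega)=\langle h(\omega^{(I(t)-1)})|\omega\rangle$. With $g=e^{-\tau/\theta_1}$ we have $\Psi_t(\tau)=\langle P_tg\rangle$. We use three facts.

First, the probability $dQ=\theta_1dP/m$ is invariant. Let $f_{i,n}$ be the conditional density of $\tau_i+\dots+\tau_n$. Then $P(I(t)=n|\omega)=\theta_nf_{1,n}(t)$, and stationarity gives
\[
\langle\theta_1P_th\rangle=\Big\langle\theta_1h\sum_{n\ge1}\theta_{2-n}f_{2-n,1}(t)\Big\rangle=\langle\theta_1h\rangle .
\]
The sum equals 1 because it is the total probability of the chain that reads $\omega$ backwards. In particular, $P_t$ is a contraction of $L^1(Q)$.

Second, the ergodic theorem and bounded convergence give, almost surely,
\[
g_L\equiv\frac1L\int_0^LP_sg\,ds\longrightarrow\bar g\equiv\frac{\langle\theta_1g\rangle}{m}=(1+\tau)^{1-\alpha}.
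\]

Third, $P_{t+s}g-P_tg\to0$ almost surely as $t\to\infty$, for each $s\ge0$. Indeed, $f_{1,n}$ is log-concave, hence unimodal. A shift by $s$ therefore changes the law of $t_n$ by at most $s\sup f_{1,n}$ in total variation. The Markov property at $t_n$ yields
\[
|P_{t+s}g-P_tg|\le s\sup f_{1,n}+2P(t_n>t|\omega).
\]
Let $t\to\infty$ and then $n\to\infty$. By Fourier inversion and dominated convergence,
\[
\sup f_{1,n}\le\frac1{2\pi}\int\prod_{i=1}^n(1+k^2\theta_i^2)^{-1/2}dk\to0 .
\]

In $L^1(Q)$ we now have $\|P_tg-\bar g\|\le\|P_tg-P_tg_L\|+\|g_L-\bar g\|$. This vanishes when $t\to\infty$ and then $L\to\infty$. Since $P$ and $Q$ are equivalent and $g$ is bounded, $\langle P_tg\rangle\to\bar g$. The convergence is uniform in $\tau$, because these are survival functions with a continuous limit. $\square$

\subsection{A criterion for renewal aging}

Read the record backwards, setting $S_n=\tau_0+\tau_{-1}+\dots+\tau_{1-n}$. Decomposing according to the last event before $t_a$ and using stationarity, we get
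\begin{equation}
\Psi_{t_a}(\tau)=\sum_{n\ge0}P\{S_n\le t_a,\ S_n+\tau_1>t_a+\tau\}.
\end{equation}
Suppose that Lemma 1 applies to $\{S_n\}$, with $\tau_1$ measurable with respect to $\mathcal F_0$. Then
\[
\Psi_{t_a}(\tau)=\Psi(t_a+\tau)+\Big\langle\int_0^{t_a}v(s)\,\mathbf 1\{\tau_1>t_a+\tau-s\}\,ds\Big\rangle .
\]
Comparison with Eq. (\ref{renaging}) gives
\begin{equation}\label{criterion}
\sup_{t_a,\tau\ge0}\left|\frac{\Psi_{t_a}(\tau)}{\Psi^{\rm ren}_{t_a}(\tau)}-1\right|\le16m\eta .
\end{equation}

\section{Diffusion}\label{diff}

\subsection{The possible limits}

We write $H=2\delta$ and define two classes of processes.

\textbf{Class A.} Here $1/2<\delta<1/\alpha$ and $Y(s)=B(V(s))$. The clock $V$ is any finite, nondecreasing, right-continuous process, not identically zero, with $V(0)=0$ and
\begin{equation}\label{sssi}
V(s'+c\,\cdot)-V(s')\stackrel{d}{=}c^HV(\cdot)\qquad(s'\ge0,\ c>0).
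\end{equation}
The Brownian motion $B$ is independent of $V$ and has variance 2 per unit time. The characteristic functional of $Y$ is $\langle\exp(-\int k^2dV)\rangle$.

\textbf{Class B.} Here $\delta=1/\alpha$ and
\begin{equation}
Y(s)=\sum_{(s',y)\in\Xi,\ 0<s'\le s}y\,Z_{s',y},
\end{equation}
with an independent Laplace variable $Z$ for each point. The point process $\Xi$ on $\mathbb R\times(0,\infty)$ may have multiple points. Its law is invariant under all the maps $(s,y)\mapsto(cs+s',c^{1/\alpha}y)$, and its mean measure is
\begin{equation}\label{intensity}
\gamma\,ds\,\nu(dy),\qquad0<\gamma\le1 .
\end{equation}
The series converges because $\int\min\{1,y^2\}\nu(dy)<\infty$. The characteristic functional of $Y$ is $\langle G_k(\Xi)\rangle$.

Such clocks and point processes were studied by Vervaat and O'Brien \cite{vervaat}. Neither $V$ nor $\Xi$ is required to be ergodic or to have independent increments.

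\textbf{Result 2.} \emph{A process $X$ is the scaling limit of some modulation, with exponent $\delta$, if and only if $X(\cdot)\stackrel d=Y(\cdot/m)$ for some $Y$ in Class A or Class B with that exponent. The possible scaling laws $F$ are exactly the laws of the variables $Y(1/m)$.}

\textbf{Result 3.} \emph{Let $Y$ be in Class A or Class B, and fix $\epsilon>0$ and $t_*<\infty$. There are two mixing modulations with scaling limit $Y(t/m)$. The first satisfies}
\begin{equation}\label{full}
(1-\epsilon)\Psi^{\rm ren}_{t_a}(\tau)\le\Psi_{t_a}(\tau)\le(1+\epsilon)\Psi^{\rm ren}_{t_a}(\tau)\qquad\text{\emph{for all} }t_a,\tau\ge0 .
\end{equation}
\emph{The second satisfies}
\begin{equation}\label{none}
|\Psi_{t_a}(\tau)-\Psi(\tau)|\le\epsilon\qquad\text{\emph{for all} }t_a\le t_*,\ \tau\ge0 .
\end{equation}

By Result 1, $t_*$ cannot be infinite when $\epsilon$ is small. We first prove the necessity part of Result 2. We then prove Result 3, which contains the sufficiency part.

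\subsection{From physical time to the number of events}

\textbf{Lemma 2.} \emph{The family $\{c^{-\delta}x(c)\}_{c\ge1}$ is tight if and only if $\{Y_n(1)\}_{n\ge1}$ is tight. In that case $c^{-\delta}x(ct)-Y_c(t/m)=o_P(1)$ for every $t>0$.}

\emph{Proof.} Given the waiting times, $x_n$ and $x(c)$ are sums of independent symmetric terms, and $x$ is linear between events. L\'evy's inequality gives
\[
P\{\max_{i\le n}|x_i|>r\}\le2P\{|x_n|>r\},\qquad P\{\max_{t\le c}|x(t)|>r\}\le2P\{|x(c)|>r\}.
\]
Together with $t_n/n\to m$, this proves the equivalence.

Now let $n=\lfloor ct/m\rfloor$ and $l=\lceil\eta n\rceil$, with $0<\eta<1$. With probability tending to 1, $t_{n-l}\le ct\le t_{n+l}$. By stationarity and the first inequality,
\[
P\{|x(ct)-x_n|>\epsilon c^\delta\}\le o(1)+2P\{|x_{2l}|>\epsilon c^\delta/2\}.
\]
By tightness, this vanishes when $c\to\infty$ and then $\eta\to0$. $\square$

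\subsection{No other limit can occur}\label{necessity}

Assume only that $c^{-\delta}x(c)$ converges to a law $F$ not concentrated at zero. By Lemma 2, so does $Y_n(1/m)$, and the characteristic functions of $Y_n(1)$ are equicontinuous. Eq. (\ref{clock}) then shows that $V_n(0,1]$ is tight. But $\langle\theta^2\rangle=\infty$, so the ergodic theorem gives $n^{2\delta-1}V_n(0,1]\to\infty$. Hence $\delta>1/2$.

In the other direction, we use $\Pi\le\nu$ and $1-\prod z_i\le\sum(1-z_i)$ for $z_i\in[0,1]$. Eq. (\ref{product}) gives
\begin{equation}\label{upper}
1-\big\langle e^{ikY_n(1/m)}\big\rangle\le K_1|k|^\alpha n^{1-\alpha\delta},\qquad
K_1=\frac1m\int\frac{y^2\,\nu(dy)}{1+y^2}=\frac{\pi}{2\Gamma(\alpha-1)\sin(\pi\alpha/2)} .
\end{equation}
Hence $\delta\le1/\alpha$.

To identify the limit, we combine Lamperti's scaling argument \cite{lamperti} with an average over scales. Take $\log n$ uniform on $[L,2L]$ and independent of everything else. By stationarity, the masses $V_n(I)$ are tight for each bounded interval $I$. Thus $V_n$ converges in law, in the vague topology, along some sequence $L\to\infty$ \cite{dvj}. Call the limit $V$.

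For given $n$, the law of $V_n$ is invariant under translations by multiples of $1/n$. Therefore $V$ is translation invariant in law, and in particular has no fixed atoms. Moreover, $V_{cn}(I)=c^{-H}V_n(cI)$, and replacing $n$ by $cn$ changes the law of $n$ by at most $|\log c|/L$ in total variation. It follows that $V(s)\equiv V(0,s]$ satisfies Eq. (\ref{sssi}), and that Eq. (\ref{clock}) converges to $\langle\exp(-\int k^2dV)\rangle$.

Randomizing $n$ does not alter a limit that already exists. Thus $F$ is the law of $B(V(1/m))$, and under Eq. (\ref{scaling}) the whole process $X$ has the law of $B(V(\cdot/m))$. This settles the case $\delta<1/\alpha$.

If $\delta=1/\alpha$, the mean measure of $\Xi_n$ is at most $\nu$ times the measure that puts mass $1/n$ at each point $i/n$. The randomized $\Xi_n$ are therefore tight. A subsequential limit $\Xi$ is invariant under the maps of Class B, by the argument just given. By Fatou's lemma its mean measure is at most $ds\,\nu(dy)$. These maps act simply transitively on the half plane, so their invariant Radon measure is unique up to a factor. This yields Eq. (\ref{intensity}) with $0\le\gamma\le1$.

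By Eq. (\ref{remove}), deleting the points with $y\notin[\eta,1/\eta]$ changes $\langle G_k(\Xi_n)\rangle$ and $\langle G_k(\Xi)\rangle$ by an amount that vanishes with $\eta$, uniformly in $n$. The remaining product is bounded and almost surely continuous at $\Xi$, because the mean measure has a density. Thus $\langle G_k(\Xi_n)\rangle\to\langle G_k(\Xi)\rangle$. Finally $\gamma>0$, since $F$ is not concentrated at zero. $\square$

\subsection{A prescription for every limit}

Fix a target clock $V$ or point process $\Xi$. A single copy of the target need not be ergodic. We therefore use independent copies on successive ranges of scales. The boundaries between the ranges are random, so that a given large scale is unlikely to be close to one. The unused part of the tail of $\Pi$ is confined to rare, very long stretches. Superposing layers at different scales is a familiar device \cite{aw,kv}. Here it must also preserve the exact marginal law and the aging curves.

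For Class B put $\kappa=H/2$. For Class A choose
\begin{equation}\label{kappa}
\frac{H-1}{2-\alpha}<\kappa<\frac H2 ,
\end{equation}
which is possible because $\alpha H<2$. In both cases $\kappa>H-1$, so we can choose $\rho$ with
\begin{equation}\label{rho}
\kappa<\rho<1+2\kappa-H\le1 .
\end{equation}
We take a large integer $h_0$, and then a large integer $j_0$. The indices $i\in\mathbb Z$ are called sites. All the random choices below are independent.

\textbf{Step 1: blocks, cells and ports.} For each $j\ge j_0-1$, every site is a $j$-marker with probability $2^{-(j+3)^2}$. At each $j$-marker we draw an integer $R_j$ uniformly from $[j^2,(j+1)^2)$. It stays in force until the next $j$-marker.

For $j\ge j_0$, the $(j-1)$-markers and $j$-markers cut $\mathbb Z$ into segments. On each segment set
\[
a=2^{R_{j-1}},\qquad b=2^{R_j},\qquad\text{so that}\quad 2\le b/a\le2^{4j}.
\]
Tile the segment from the left by level-$j$ \emph{blocks} of $b$ sites, leaving any remainder unused. Divide each block into \emph{cells} of $a$ sites. The first $w_j=2^{(j-2)^2}$ sites of a cell form its \emph{port}.

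\textbf{Step 2: lists.} Identify a block with $(0,b]$ and its cells with the intervals $(ra,(r+1)a]$. Give the block its own copy of the target, and assign a finite list of values to each cell.

For Class A, put $\vartheta_j=2^{\kappa j^2}$. If $V(b)>jb^H$, all the lists of the block are empty. Otherwise, a cell on which $V$ increases by $M$ receives $\lfloor M/\vartheta_j^2\rfloor$ independent values, uniform on $[\vartheta_j,(1+1/j)\vartheta_j]$.

For Class B, keep each point $(s,y)$ with $a\le y^\alpha<b$ with probability $e^{-1/y}$. The list of a cell consists of the heights $y$ of the kept points with $s$ in that cell, in decreasing order.

In both cases, level-$j$ values lie between $2^{h_0}$ and $\Theta_j=2^{\kappa(j+1)^2+1}$.

\textbf{Step 3: delivery.} Each site independently receives one type. It is a $j$-slot with probability $p_j=2^{-\rho j^2}$, for $j\ge j_0$. It is an $h$-reserve with probability $q_h$, for $h\ge h_0$, with $q_h$ fixed in Step 4. Otherwise it is plain.

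In each level-$j$ port, visit the $j$-slots \emph{from right to left}. Give them, as their values $\theta_i$, the successive entries of the list, until the slots or the entries run out.

Let $\Pi_d$ be the sub-probability law of the value delivered in this way to site 0. It does not depend on the $q_h$. We claim that
\begin{equation}\label{dominated}
\Pi_d\le\Pi .
\end{equation}
By stationarity, the contribution of level $j$ can be computed by averaging over the sites of the block containing 0.

For Class A, a block has at most $jb^H/\vartheta_j^2$ entries. Level $j$ therefore contributes a density at most $2^{(H-1-3\kappa)j^2+O(j)}$, supported in $[\vartheta_j,2\vartheta_j]$. These intervals are disjoint, and on them $\Pi$ has density $2^{-(\alpha+1)\kappa j^2+O(1)}$. The claim follows from Eq. (\ref{kappa}) when $j_0$ is large.

For Class B, since $\gamma\le1$, level $j$ contributes at most
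\[
P\{2^{R_{j-1}}\le y^\alpha<2^{R_j}\text{ at site }0\}\,\Pi(dy).
\]
These events are disjoint for different $j$, which proves the claim.

\textbf{Step 4: the unused tail.} Let $\Pi_r=\Pi-\Pi_d$, $D_h=(2^h,2^{h+1}]$ and $q_h=h^2\Pi_r(D_h)$. Since $\Pi(D_h)\le C2^{-\alpha h}$, the number
\[
z=\sum_jp_j+\sum_hq_h+\Pi(\theta>2^{h_0})
\]
can be made as small as we wish, and we require $z\le1/2$. For each $h$ we introduce a gate. Its state is redrawn at each site with probability $2^{-h^2}$, and each drawing opens it with probability $h^{-2}$. An $h$-reserve at which gate $h$ is open draws its value from $\Pi_r$ conditioned on $D_h$.

\textbf{Step 5: background.} Let $\Pi_0$ be $\Pi$ conditioned on $\theta\le2^{h_0}$, so that $\Pi_0\le2\Pi$. A background value $\bar\theta_i$ is redrawn from $\Pi_0$ at each site with probability $1/N$, and otherwise kept. Every site that still has no value takes $\theta_i=\bar\theta_i$.

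Above $2^{h_0}$ the resulting marginal is $\Pi_d+\Pi_r=\Pi$. The remaining probability is distributed according to $\Pi_0$. The marginal is thus exactly $\Pi$. All the random choices can be attached to sites, so $\{\theta_i\}$ is a shift-equivariant function of an independent, identically distributed sequence. It is therefore a mixing modulation.

\subsection{Scaling of the prescription}\label{conv}

By Lemma 2, it suffices to find the limit of $\langle G_k(\Xi_n)\rangle$ for each step function $k$. Only the sites $0\le i\le Cn$ matter, and we call them the window. Put
\[
\ell=\log_2n,\qquad J=\lfloor\sqrt\ell\rfloor,\qquad\eta=2^{-\sqrt J}.
\]
By Eq. (\ref{remove}), we may discard any collection of values whose squares sum to $n^Ho_P(1)$.

\emph{Background and reserves.} The probability that some gate with $h\ge\ell^{2/3}$ is open somewhere in the window is at most
\[
\sum_{h\ge\ell^{2/3}}\big(h^{-2}+Cn2^{-h^2}\big)\to0 .
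\]
Outside this event, all background and reserve values in the window are at most $n^{o(1)}$. Their squares sum to at most $n^{1+o(1)}$, which is negligible because $H>1$.

\emph{Fine levels.} Call a delivered value fine if its block has $b\le\eta n$. For Class A, the squares delivered in a block sum to at most $4jb^H$. At any site, the lengths $b$ of different levels are distinct powers of 2, and fine levels have $j\le J$. For Class B, fine values are below $(\eta n)^{1/\alpha}$, and Eq. (\ref{dominated}) applies. In both cases the expected sum of the fine squares in the window is at most
\[
CJn(\eta n)^{H-1}=o(n^H).
\]

\emph{Coarse levels.} Call a delivered value coarse if its cell has $a\ge n/\eta$. This requires $j>J$. A coarse level-$j$ cell has length at least $A_j=\max\{n/\eta,2^{(j-1)^2}\}$. By stationarity, it starts at a given site with probability at most $1/A_j$. The probability that the window meets any coarse port is therefore at most
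\[
\sum_{j>J}\frac{Cn+w_j}{A_j}\le2C\eta+C\sum_{j\ge J+3}2^{(J+1)^2-(j-1)^2}+\sum_{j>J}2^{3-2j}\to0 .
\]

\emph{Only one block remains.} With probability tending to 1, the variables $R_{J-1},R_J,R_{J+1}$ are constant on the window. With probability $1-O(J^{-1/2})$, each of them differs from $\ell$ by at least $\sqrt J$. Exactly one level $j\in\{J,J+1\}$ then has
\begin{equation}\label{active}
a\le\eta n,\qquad b\ge n/\eta .
\end{equation}
On the window, all lower levels are fine and all higher levels are coarse.

For either value of $j$, the probability of a $(j-1)$-marker or a $j$-marker within distance $2^{(j+1)^2}$ of the origin tends to zero. Hence the origin lies in a complete block. The probability that a level-$j$ block of length at least $n/\eta$ ends in the window is $O(\eta)$. So, with probability tending to 1, the whole window lies in one block obeying Eq. (\ref{active}).

We condition on the choices of Step 1, and let $o$ be the position of the origin in this block. The copy of the target is independent of these choices, and the estimates below are uniform in them.

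\emph{All its entries are delivered.} The expected number of entries in the block is at most $2^{(H-2\kappa)j^2+O(j)}$. For Class B this holds because the number has mean $O(b/a)$. The number of slots in a port is binomial, with mean $p_jw_j=2^{(1-\rho)j^2+O(j)}$. By Chebyshev's inequality, the probability that one of the at most $2^{4j}$ ports has fewer than $p_jw_j/2$ slots tends to zero. By Eq. (\ref{rho}) and Markov's inequality, so does the probability that the block has more than $p_jw_j/2$ entries.

\emph{The limit for Class A.} The process $\tilde V(s)=n^{-H}[V(o+ns)-V(o)]$ has the law of $V$. The lists are emptied with probability $P\{V(1)>j\}\to0$. Rounding loses a total mass of at most $2^{4j}\vartheta_j^2=o(n^H)$, since $2\kappa<H$ and $\ell=j^2+O(j)$. A bounded number of cells contain an endpoint $o+ns_l$. Each has mass distributed as $a^HV(1)$, which is $n^Ho_P(1)$. Finally, every entry has square $\vartheta_j^2[1+O(1/j)]$. Restoring the discarded values, we conclude that
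\begin{equation}\label{squares}
n^{-H}\sum_{ns_{l-1}<i\le ns_l}\theta_i^2=\tilde V(s_l)-\tilde V(s_{l-1})+o_P(1),\qquad n^{-\delta}\max_{0<i\le Cn}\theta_i=o_P(1).
\end{equation}
Thus $G_k(\Xi_n)=\exp(-\int k^2d\tilde V)+o_P(1)$.

\emph{The limit for Class B.} The image $\tilde\Xi$ of $\Xi$ under $(s,y)\mapsto((s-o)/n,y/n^{1/\alpha})$ has the law of $\Xi$. After rescaling, the delivered points differ from those of $\tilde\Xi$ in three ways. Some points with heights outside $[\eta^{1/\alpha},\eta^{-1/\alpha})$ are omitted. The other points are deleted with probability at most $a^{-1/\alpha}$. The surviving points move in time by at most $a/n\le\eta$, which matters only within distance $\eta$ of an endpoint $s_l$. By Eq. (\ref{remove}) and the integrability of $\min\{1,y^2\}$ with respect to $\nu$, each change has a vanishing expected effect. Thus $G_k(\Xi_n)=G_k(\tilde\Xi)+o_P(1)$.

Since $0\le G_k\le1$, the averages converge in both cases. This proves Eq. (\ref{scaling}) with $X(t)=Y(t/m)$, for every $N$.

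\subsection{Aging of the prescription}

To obtain Eq. (\ref{full}), take $N=1$. Let $\mathcal F_n$ contain all the markers, variables $R_j$, lists and gates, together with the types, values and waiting times of the sites $i\ge1-n$. Then $\tau_1$ is $\mathcal F_0$-measurable.

The type of site $1-n$ is independent of $\mathcal F_{n-1}$. Since ports are filled from right to left, $\mathcal F_{n-1}$ determines which entry, if any, this site would receive as a $j$-slot. The conditional law of $\theta_{1-n}$ therefore has three parts. For each $j$, it puts mass at most $p_j$ on a value in $[1,\Theta_j]$. For each $h$, it puts further mass at most $q_h$ on $D_h$. The rest is a multiple of $\Pi_0$, with coefficient in $[1-z,1]$.

The first two bounds of Eq. (\ref{envelope}) thus hold with
\[
e(t)=2z[\psi(t)+\Psi(t)]+\sum_{j\ge j_0}p_je^{-t/\Theta_j}+\sum_{h\ge h_0}(h^2+1)\Pi(D_h)e^{-t/2^{h+1}} .
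\]
Both $\sup e$ and $\int e$ are at most
\[
Cz+\sum_{j\ge j_0}2^{-(\rho-\kappa)j^2+O(j)}+C\sum_{h\ge h_0}h^22^{-(\alpha-1)h}.
\]
Since $\rho>\kappa$ and $\alpha>1$, this is arbitrarily small for large $h_0$ and $j_0$. Eq. (\ref{criterion}) now gives Eq. (\ref{full}).

To obtain Eq. (\ref{none}), take $N$ large. Since $\Psi_{t_a}(\tau)=\langle\exp(-\tau/\theta_{I(t_a)})\rangle$, we have
\[
|\Psi_{t_a}(\tau)-\Psi(\tau)|\le P\{\theta_{I(t_a)}\ne\theta_1\}.
\]
If site 1 is plain, the value stays equal to $\bar\theta_1$ until we reach a site that is not plain or where the background is redrawn. Given $\bar\theta_1$, this takes a geometric sum of exponential times. That sum is exponential, with rate at most $(z+1/N)/\bar\theta_1$. Using $\langle1/\bar\theta_1\rangle\le2\alpha<4$, we find
\[
|\Psi_{t_a}(\tau)-\Psi(\tau)|\le z+4t_a(z+1/N).
\]
This completes the proofs of Results 2 and 3. $\square$

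In Class A one may also insist on the slowness required by superstatistics. Repeat every $\theta_i$ of our prescription $N_d$ times, with a uniform phase. The new sequence is ergodic. By Eq. (\ref{squares}), its clock is $N_dV(\cdot/N_d)\stackrel d=N_d^{1-H}V$. Starting from the target $N_d^{H-1}V$, we obtain any limit of Class A with every rate kept for $N_d$ drawings.

\subsection{Consequences for the scaling law}

\emph{The correlation function never gives the scaling.} By Eq. (\ref{corr}) and Result 1, all modulations have the equilibrium correlation function $(1+\tau)^{1-\alpha}$. The diffusion equations built on it, discussed in Ref. \cite{abgp}, give $\delta=(3-\alpha)/2$. This exceeds $1/\alpha$ for $1<\alpha<2$, so no modulation realizes it.

\emph{The law $F$ is never Gaussian.} In fact,
\begin{equation}\label{moment}
\int|y|^{1/\delta}F(dy)=\infty .
\end{equation}
We use a subadditivity argument known for self-similar processes \cite{maejima}. By Section \ref{necessity}, $F$ is the law of $B(V(1/m))$ in both classes. It suffices to show that $\langle V(1)^p\rangle=\infty$ for $p=1/H<1$. Suppose not, and write $V(2)=V'+V''$ for the two unit increments. Eq. (\ref{sssi}) gives $\langle(V'+V'')^p\rangle=\langle V'^p\rangle+\langle V''^p\rangle$, which forces $V'V''=0$. Then $P\{V(2)>0\}=2P\{V(1)>0\}$. By self-similarity the two probabilities are equal, so $V=0$, a contradiction.

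\emph{Stable laws.} The law with characteristic function $\exp(-K|k|^\beta)$, $K>0$, occurs with exponent $\delta$ if and only if
\[
\frac12<\delta<\frac1\alpha,\quad0<\beta\le\frac1\delta,\qquad\text{or}\qquad\delta=\frac1\alpha,\quad\beta=\alpha,\quad K\le K_1 .
\]
Necessity follows from Eqs. (\ref{upper}) and (\ref{moment}). In the first case, take for $V$ a stable subordinator of index $1/H$, with a suitable scale. If $\beta\delta<1$, multiply it by $U^H$, where $U$ is an independent positive stable variable of index $\beta\delta$. In the second case, take $\Xi$ Poisson with $\gamma=K/K_1$.

Prescription N.~1 belongs to the second case. Eq. (\ref{product}) factorizes over its runs, and gives the coefficient
\begin{equation}
K_{N_d}=\frac1{mN_d}\int\big[1-(1+y^2)^{-N_d}\big]\nu(dy)=\frac{\Gamma(1-\alpha/2)\,\Gamma(N_d+\alpha/2)}{\alpha\,\Gamma(\alpha-1)\,N_d!}.
\end{equation}
Renewal, $N_d=1$, thus attains both the largest exponent and the largest L\'evy coefficient allowed at that exponent.

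\section{Concluding remarks}\label{end}

Ref. \cite{abgp} argued from two examples that the scaling of a modulated process depends on the prescription. Result 2 gives the full extent of this dependence. A power law scaling must be anomalous, and the renewal relation between $\delta$ and $\mu$ survives only as the sharp inequality $\delta\le1/(\mu-1)$.

Result 3 limits what can be inferred from the aging experiment. A departure from the renewal curves still disproves renewal. Agreement to any fixed accuracy, even at all ages, does not justify the inference $\mu=1+1/\delta$. By Eqs. (\ref{corr}) and (\ref{full}), adding the mean square displacement does not help. It can be within a factor $1\pm\epsilon$ of its renewal value at all times, while $\delta$ is arbitrarily close to $1/2$.

These results concern power law normalizations and finite-dimensional distributions. Our prescription establishes existence, and it may reach its asymptotic regime only after very long times. We have not treated $\mu\le2$, where the mean waiting time diverges. We also leave open whether \emph{exact} equality with the renewal aging curves restricts the scaling limit.

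\end{document}
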